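\documentclass[runningheads,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}
\newcommand{\hyp}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}
\newcommand{\nin}{\mathit{in}}
\newcommand{\nout}{\mathit{out}}

\begin{document}

\title{No linear vertex kernel for finding an out-branching with many internal vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{No linear vertex kernel for MIOB}
\institute{}
\maketitle

\begin{abstract}
This paper studies the problem of deciding whether a digraph has an out-branching with at least $k$ internal vertices. The problem has a kernel with $O(k^2)$ vertices, while its undirected counterpart has one with $2k$ vertices. We show that a linear vertex kernel for digraphs does not exist unless $\hyp$. Under the same assumption, for every $\epsilon>0$, there is no kernel with $O(k^{5/4-\epsilon})$ vertices and no compression to $O(k^{5/2-\epsilon})$ bits. As Li and Zhu observed for undirected graphs, a path-cycle cover bounds the number of internal vertices. We build digraphs in which an out-branching that meets this bound must read a bit from a table of size $k^{5/2-o(1)}$. On the positive side, we give a kernel with $O(k^{11/4})$ arcs, where the previous bound was $O(k^3)$.
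\end{abstract}

\section{Introduction}

An out-branching of a digraph is a rooted spanning tree whose arcs all point away from the root. The \emph{Maximum Internal Out-Branching} problem (MIOB), also called $k$-Internal Out-Branching, asks whether a given digraph has an out-branching with at least $k$ internal vertices. It is NP-hard, since for a digraph on $n$ vertices the case $k=n-1$ asks for a Hamilton path. Its undirected counterpart is the Maximum Internal Spanning Tree problem (MIST).

Approximation algorithms have mainly been designed for undirected graphs. Li and Zhu \cite{LZ} bounded the number of internal vertices of a spanning tree by the number of edges of a maximum path-cycle cover, and obtained the ratio $\frac43$ from this bound. Chen et al.\ \cite{CHW} lowered the ratio to $\frac{17}{13}$. For graphs with vertex weights, Zhang and Zhang \cite{ZZ} recently reached $\frac{10}{7}$.

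On digraphs, most work concerns the parameter $k$. Gutin et al.\ \cite{GRK} solved MIOB in $O^*(2^{O(k\log k)})$ time, and Cohen et al.\ \cite{CFG} in $O^*(49.4^k)$ time. After further improvements, Bj\"orklund et al.\ \cite{BKK} gave a randomized algorithm with running time $O^*(2^k)$.

The known kernels for the two problems differ in size. For MIST, the $O(k^2)$-vertex kernel of Prieto and Sloper \cite{PS} was improved to $3k$ vertices by Fomin et al.\ \cite{FGST}, and then to $2k$ vertices by Li et al.\ \cite{LWCC}. For MIOB, Gutin et al.\ \cite{GRK} gave a kernel with $O(k^2)$ vertices and $O(k^3)$ arcs. Bonamy et al.\ \cite{BKPS} obtained $O(k)$ vertices on every class of bounded expansion, which includes the planar digraphs.

As for lower bounds, Jansen and Pieterse \cite{JP} showed that Hamiltonicity cannot be compressed to $O(n^{2-\epsilon})$ bits unless $\hyp$. This excludes $O(k^{2-\epsilon})$ bits for MIOB. It does not exclude $O(k)$ vertices, which can carry $\Theta(k^2)$ arcs. To our knowledge, whether MIOB has a linear vertex kernel on general digraphs has been open since the work of Gutin et al.\ in 2009.

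In this paper we answer this question in the negative. Unless $\hyp$, MIOB has no compression to $O(k^{5/2-\epsilon})$ bits, and hence no kernel with $O(k^{5/4-\epsilon})$ vertices (Theorem \ref{thm:main}). This holds even for bipartite digraphs in which the root is forced. The bound of Li and Zhu has a simple directed analogue, and we use its case of equality. We set $k$ to the largest size that a path-cycle cover could have. In a solution, every vertex outside a small vertex cover then has at most one child, so these vertices behave as resources that can be spent only once. By making a path spend many of them, we can single out one among $k^{3/2-o(1)}$ such vertices and inspect its out-neighbours.

The same path covers also yield two rules for deleting arcs. They give a kernel with $O(k^{11/4})$ arcs (Theorem \ref{thm:upper}). The best exponent for the bit size of a kernel therefore lies between $\frac52$ and $\frac{11}{4}$.

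Several of our tools are taken from earlier work. The passage from a composition to a polynomial lower bound is due to Dell and van Melkebeek \cite{DvM}, building on \cite{FS}; see also \cite{DM,HW}. Dell and van Melkebeek also brought progression-free sets into such proofs. The induced matchings that we form from these sets are those of Ruzsa and Szemer\'edi \cite{RS}. Our encoding of a formula follows the hardness proof for paths with forbidden pairs \cite{GMO}.

Section \ref{sec:prelim} fixes the terminology and states the results that we cite. Section \ref{sec:bound} gives the bound for digraphs and determines when our digraphs meet it. Section \ref{sec:reduce} presents the kernel, and is not needed for the lower bound. Section \ref{sec:store} shows how to store and read a table. Section \ref{sec:hard} proves the lower bound, and Section \ref{sec:concl} lists what remains open.

\section{Preliminaries}
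\label{sec:prelim}

Digraphs have no loops or parallel arcs, and have at least two vertices. We write $[m]=\{1,\dots,m\}$. A \emph{vertex cover} of a digraph is a vertex set that contains an end of every arc.

A vertex of an out-branching is \emph{internal} if it has a child, and a \emph{leaf} otherwise. Every vertex counts as its own descendant. To \emph{hang $v$ below $u$} is to replace the arc entering $v$ by the arc $(u,v)$ of the digraph. This gives an out-branching whenever $u$ is not a descendant of $v$.

A \emph{path-cycle cover} of a digraph is a spanning subgraph in which all in-degrees and out-degrees are at most one. It is a \emph{path cover} if it has no cycle.

A \emph{kernel} for MIOB is a polynomial-time algorithm that maps an instance $(D,k)$ to an equivalent instance whose size is bounded in terms of $k$. A \emph{compression} is defined in the same way, except that its output may be an instance of an arbitrary fixed language.

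We use four known results.

\begin{lemma}[\cite{GRK}]
\label{lem:grk}
MIOB has a kernel with $O(k^2)$ vertices that does not increase $k$.
\end{lemma}

\begin{lemma}[Expansion lemma, \cite{Tho}; see \cite{book}]
\label{lem:exp}
Let $g\ge1$ be an integer. Consider a bipartite graph with nonempty sides $A$ and $C$, where $|C|\ge g|A|$ and no vertex of $C$ is isolated. In polynomial time one can find a nonempty set $R\subseteq A$ and pairwise disjoint sets $C_\rho\subseteq C$ for $\rho\in R$, with the following properties. Each $C_\rho$ consists of $g$ neighbours of $\rho$, and every neighbour of a vertex of $\bigcup_{\rho\in R}C_\rho$ lies in $R$.
\end{lemma}

\begin{lemma}[\cite{Beh}]
\label{lem:beh}
In time polynomial in $m$ one can compute positive integers $a_1<\dots<a_m$, with $a_m\le m\cdot2^{O(\sqrt{\log m})}$, such that $a_i+a_{i'}=2a_{i''}$ only if $i=i'=i''$.
\end{lemma}

The last result is a special case of the complementary witness lemma.

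\begin{lemma}[\cite{DvM}]
\label{lem:dvm}
Let $\Lambda$ and $\Lambda'$ be languages, and let $t(s)\ge 2$ be a polynomially bounded integer function. Suppose that a polynomial-time algorithm maps any list of at most $t(s)$ strings of length at most $s$ to a string of length $O(t(s)\log t(s))$. Suppose that its output is in $\Lambda'$ if and only if some string of the list is in $\Lambda$. Then $\Lambda\in\mathrm{coNP}/\mathrm{poly}$.
\end{lemma}

\section{A bound for the number of internal vertices of an out-branching}
\label{sec:bound}

Given an out-branching $T$, let every internal vertex choose one of its children. We write $M(T)$ for the set of arcs that lead to the chosen children. The following is the directed form of the bound in \cite{LZ}.

\begin{lemma}
\label{lem:bound}
The arcs of $M(T)$ form a path cover, and their number equals the number of internal vertices of $T$. If $U$ is a vertex cover, then every path-cycle cover has at most $2|U|$ arcs. It has at most $2|U|-1$ arcs if some vertex of $U$ has no in-neighbour.
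\end{lemma}

\begin{proof}
Exactly one arc of $M(T)$ leaves each internal vertex, and none leaves a leaf. As $M(T)$ is part of $T$, it has no cycle and at most one of its arcs enters any vertex. Every arc of a path-cycle cover meets $U$. A vertex meets at most two of these arcs, and at most one if it has no in-neighbour. \qed
\end{proof}

We now describe a family of digraphs for which meeting this bound has a simple meaning.

A \emph{network} consists of \emph{nodes}, \emph{demands} and \emph{connectors}. Each connector has a nonempty set of nodes as its \emph{tails}, a disjoint set of nodes as its \emph{heads}, and a set of demands that it \emph{serves}. There are two distinguished nodes, a start $r$, which is not a head of any connector, and a terminal $z\neq r$. The \emph{order} of the network is the number of nodes plus the number of demands. Connectors do not count towards the order.

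A \emph{route} is a sequence $r=x_0,c_1,x_1,\dots,c_\ell,x_\ell=z$ of distinct nodes $x_i$ and distinct connectors $c_i$, in which $x_{i-1}$ is a tail and $x_i$ is a head of $c_i$. The route is \emph{feasible} if the demands can be assigned distinct connectors that serve them and are not on the route.

\begin{theorem}
\label{thm:network}
From a network of order $N$ one can construct in polynomial time a bipartite digraph $D$ such that $D$ has an out-branching with at least $2N-1$ internal vertices if and only if the network has a feasible route.
\end{theorem}

\begin{proof}
Let $U$ be the set of nodes and demands. The digraph $D$ has the vertices of $U$ and three further kinds of vertices.
\begin{itemize}
\item[(1)] Each connector is a vertex. It has arcs from its tails, and arcs to its heads and to the demands that it serves.
\item[(2)] For each node $x\ne r,z$ there is a vertex $\hat x$ with the arcs $(z,\hat x)$ and $(\hat x,x)$.
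\item[(3)] Each $u\in U$ has an arc to a new vertex, which has no other arc.
\end{itemize}
Every arc has exactly one end in $U$. The vertex $r$ has no in-neighbour, so it is the root of every out-branching.

Suppose that $T$ has at least $2N-1$ internal vertices. Then $M(T)$ meets the bound of Lemma \ref{lem:bound}, so it contains an arc entering each vertex of $U\setminus\{r\}$. Hence these vertices have pairwise distinct parents in $T$.

Consider the path from $r$ to $z$ in $T$. It contains no vertex $\hat x$, because $\hat x$ can be entered only from $z$. It contains no demand, because a demand leads only to a vertex of kind (3). So this path is a route. The parents of the demands are connectors that serve them. They differ from each other and from the connectors of the route, each of which is the parent of a node. Thus the route is feasible.

Conversely, take a feasible route. Attach each node $x$ that is not on it by the arcs $(z,\hat x)$ and $(\hat x,x)$. Attach each demand through its assigned connector, using any tail as the parent of that connector. Attach all remaining vertices as leaves. In the resulting out-branching all $N$ vertices of $U$ are internal, by (3). So are the $N-1$ distinct parents of the vertices of $U\setminus\{r\}$. \qed
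\end{proof}

The vertex $z$ picks up whatever the route leaves out, much as the universal vertex does in the hardness proof of \cite{LZ}. Here it can do so only after the route has reached it, and it cannot help the demands.

\section{Arc reducing}
\label{sec:reduce}

Deleting an arc is called \emph{safe} if every out-branching can be replaced by one that avoids the arc and has at least as many internal vertices. We first find a small vertex cover, as in \cite{GRK}.

\begin{lemma}
\label{lem:cover}
In polynomial time one can either decide an instance $(D,k)$, or find a vertex cover $U$ with $|U|\le2k-2$ such that every vertex outside $U$ has an in-neighbour.
\end{lemma}

\begin{proof}
If $D$ has no out-branching, the answer is no. Otherwise take any out-branching. While some leaf $u$ has an arc to a leaf $v$ that has a sibling, hang $v$ below $u$. Each step adds an internal vertex. If the final out-branching has at least $k$ internal vertices, the answer is yes. Otherwise let $U$ consist of its internal vertices and of its leaves without siblings. Then $|U|\le 2k-2$. The other vertices have parents, and no arc joins two of them. \qed
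\end{proof}

Fix such a cover $U$, and let $I$ be the set of the other vertices. Put
\[
g=\lfloor\sqrt{2|U|}\rfloor+1,\qquad \theta=2(g+1)|U|=O(k^{3/2}).
\]
Given $T$ and $M(T)$, a vertex of $I$ is \emph{busy} if it meets an arc of $M(T)$, and \emph{free} otherwise. By Lemma \ref{lem:bound}, at most $2|U|$ vertices are busy. A free vertex is a leaf, and its parent has chosen another child.

Give each $u\in U$ two \emph{roles}, $u^+$ and $u^-$. The role $u^+$ is adjacent to $v\in I$ if $(u,v)$ is an arc, and $u^-$ is adjacent to $v$ if $(v,u)$ is an arc. A role \emph{holds} $v$ if the corresponding arc is in $M(T)$. Each role holds at most one vertex.

\begin{lemma}
\label{lem:reserve}
Let $C\subseteq I$ with $|C|\ge\theta$. In polynomial time one can find a vertex $v_0\in C$, a set $R$ of roles, and a set $C_\rho\subseteq C\setminus\{v_0\}$ of neighbours of each $\rho\in R$, such that the following hold.
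\begin{itemize}
\item[$(1)$] The sets $C_\rho$ are pairwise disjoint, and $R$ contains every role adjacent to $v_0$.
\item[$(2)$] For every $T$, every choice of $M(T)$ and every $\rho\in R$, some $v\in C_\rho$ is \emph{movable}. This means that each role $\sigma$ holding $v$ is in $R$ and has a free vertex in $C_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:exp} to the $2|U|$ roles and the set $C$, with $g+1$ in place of $g$. Remove one vertex from each resulting set, and let $v_0$ be one of the removed vertices. This gives (1), and each $C_\rho$ now has $g$ vertices.

Since $g^2>2|U|$, fewer than $g$ roles $\sigma\in R$ have only busy vertices in $C_\sigma$. These roles together hold fewer than $g$ vertices, so some $v\in C_\rho$ is held by none of them. Any role holding $v$ is adjacent to $v$, and is therefore in $R$. \qed
\end{proof}

Let $v$ be movable, and let $y$ be an in-neighbour of $v$ that is not a descendant of $v$. To \emph{lift $v$ to $y$} is to hang $v$ below $y$ and then, if $v$ was the chosen child of its old parent $u$, to hang a free vertex of $C_{u^+}$ below $u$. Lifting keeps every internal vertex internal. It does not touch the free vertices of any set $C_{d^-}$, and these can still be moved without turning their parents into leaves.

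\begin{lemma}
\label{lem:rule1}
Let $C$ be the set of in-neighbours in $I$ of a vertex $h\in U$. If $|C|\ge\theta$ and $v_0$ is given by Lemma \ref{lem:reserve}, then deleting $(v_0,h)$ is safe.
\end{lemma}

\begin{proof}
Let $T$ contain $(v_0,h)$. Suppose first that $v_0$ is the root. Take an in-neighbour $y$ of $v_0$, and let $d$ be the child of $v_0$ that has $y$ as a descendant.

If $d=h$, take a free vertex $p\in C$, which exists because $\theta>2|U|$. Detach $p$ from its parent, make it the root with the child $h$, and make $v_0$ a child of $y$. Only $v_0$ can become a leaf, while $p$ becomes internal, so we are done. If $d\ne h$, make $d$ the root and make $v_0$ a child of $y$. No internal vertex is lost, because $v_0$ keeps the child $h$.

So we may assume that $v_0$ has a parent $y$. Choose $M(T)$ for this tree, and take a movable $v\in C_{y^+}$. If $v$ is a descendant of $h$, lift it to $y$. Now hang $h$ below $v$. Only $v_0$ can have become a leaf.

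If $v$ was a leaf, it makes up for $v_0$. Otherwise $v$ has a chosen child $d\ne h$, and $C_{d^-}$ contains a free vertex $p$. This vertex has arcs to both $d$ and $h$. As $d$ and $h$ are now siblings, $p$ is a descendant of at most one of them. Hang the other one below $p$. Then $v$ is still internal, and $p$ makes up for $v_0$. \qed
\end{proof}

\begin{lemma}
\label{lem:rule2}
Let $C$ be the set of common out-neighbours in $I$ of two distinct vertices $y,y'\in U$. If $|C|\ge\theta$ and $v_0$ is given by Lemma \ref{lem:reserve}, then deleting $(y,v_0)$ is safe.
\end{lemma}

\begin{proof}
Let $T$ contain $(y,v_0)$. We first arrange, without decreasing the number of internal vertices, that $y'$ is not a descendant of $v_0$.

Suppose that $y'$ is a descendant of a child $d$ of $v_0$, and take a movable $v\in C_{d^-}$. If $v$ is a descendant of $v_0$, lift it to $y$, and stop if this has moved $y'$ away from below $v_0$. In the remaining cases $y'$ is a descendant of $d$, and $v$ is not a descendant of $v_0$. Hang $d$ below $v$. Now $y'$ is not a descendant of $v_0$, and only $v_0$ can have become a leaf.

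If $v$ was a leaf, it makes up for $v_0$. Otherwise $v$ has a chosen child $d'\ne d$, and $C_{d'^-}$ contains a free vertex $p$. As $d$ and $d'$ are siblings, $y'$ is not a descendant of $d'$. Hang $p$ below $y'$, and then $d'$ below $p$. This makes $p$ internal, keeps $v$ internal, and does not change the ancestors of $y'$.

Now that $y'$ is not a descendant of $v_0$, choose $M(T)$ afresh and hang $v_0$ below $y'$. If this turns $y$ into a leaf, then $v_0$ was busy. In that case hang a free vertex of $C$ below $y$. \qed
\end{proof}

\begin{theorem}
\label{thm:upper}
MIOB has a kernel with $O(k^2)$ vertices and $O(k^{11/4})$ arcs, and hence with $O(k^{11/4}\log k)$ bits.
\end{theorem}

\begin{proof}
Apply Lemmas \ref{lem:grk} and \ref{lem:cover}. Then delete arcs by Lemmas \ref{lem:rule1} and \ref{lem:rule2} for as long as possible. Both rules leave every vertex of $I$ with an in-neighbour, and the process takes polynomial time.

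At the end there are $O(k^2)$ arcs inside $U$, and at most $|U|\theta=O(k^{5/2})$ arcs from $I$ to $U$. Let $d_v\ge1$ be the in-degree of $v\in I$. Any two vertices of $U$ have fewer than $\theta$ common out-neighbours in $I$, so
\[
\sum_{v\in I}(d_v-1)^2\le\sum_{v\in I}d_v(d_v-1)\le|U|^2\theta=O(k^{7/2}).
\]
Since $|I|=O(k^2)$, the Cauchy--Schwarz inequality gives $\sum_{v\in I}d_v=O(k^{11/4})$. \qed
\end{proof}

\section{How to store a table in a network}
\label{sec:store}

Our aim is a network of order $m^{2+o(1)}$ that stores $m^5$ bits, and in which a feasible route must read the bit at a prescribed address. We first show that a Boolean circuit can be used to prescribe which nodes a route may visit.

A \emph{link} from $x$ to $x'$ is a connector whose only tail is $x$ and whose only head is $x'$. It serves no demand unless we say so.

\subsection{Control by a circuit}

A \emph{controlled network} is a network together with a Boolean circuit of fan-in two. The circuit has an output wire, and one of its wires, possibly a constant, is assigned to each node other than $r$ and $z$. An input is \emph{accepted} if it makes the output wire true. Under a given input, a node is \emph{open} if its wire is true. The nodes $r$ and $z$ are always open. The controlled network is \emph{solvable} if, for some accepted input, there is a feasible route all of whose nodes are open.

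\begin{lemma}
\label{lem:control}
Given a controlled network of order $N$ whose circuit has $S$ inputs and gates, one can construct in polynomial time a network of order $O(N+S)$ that has a feasible route if and only if the controlled network is solvable.
\end{lemma}

\begin{proof}
Introduce a variable for each wire, write clauses of at most three literals that define each gate, and add a clause that makes the output true \cite{Tse}. This gives a CNF formula $\Phi$ of size $O(S)$. Its satisfying assignments are exactly the lists of wire values under the accepted inputs. We modify the network in three steps.

(1) Split each node $x\ne r,z$ into $x^-$, which replaces $x$ as a head, and $x^+$, which replaces $x$ as a tail. Add a link from $x^-$ to $x^+$, and \emph{label} it with the variable of the wire of $x$.

(2) Let $\Phi$ have $c$ clauses. Add nodes $e_0,\dots,e_{c-1}$ and put $e_c=r$. For each literal of the $i$th clause, add a link from $e_{i-1}$ to $e_i$ labelled with that literal.

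(3) Let $\Phi$ have $n$ variables. Add nodes $u_0,\dots,u_{n-1}$ and put $u_n=e_0$. The new start is $u_0$. Join $u_{i-1}$ to $u_i$ by two internally disjoint paths of links, one for each value of the $i$th variable. Each path has one initial link. In addition, for each labelled link $f$ whose label is made false by this value, the path has a link $f^*$. For each labelled link $f$, add a demand served by $f$ and $f^*$ only.

There are $O(N+S)$ labelled links, so the new order is $O(N+S)$.

Every route of the new network runs through part (3), where it selects an assignment, then through part (2), and then through the split copy of the old network. It uses $f^*$ exactly when the label of $f$ is false. The links $f$ and $f^*$ serve only their own demand. Hence the new demands can be served if and only if all labelled links on the route have true labels.

In part (2), a passage with true labels exists exactly when the assignment satisfies $\Phi$. In the split copy, the labels are then true exactly when the route visits open nodes only. The old demands are served by old connectors only, and their condition is unchanged. This proves both directions. \qed
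\end{proof}

\subsection{Reading one bit}

Let $m\ge2$, take $a_1,\dots,a_m$ from Lemma \ref{lem:beh}, and put $L=m+2a_m=m^{1+o(1)}$. The next lemma says that, for fixed $\beta$, the pairs $(\beta+a_i,\beta+2a_i)$ form an induced matching among all pairs $(B+a_i,B+2a_i)$.

\begin{lemma}[\cite{RS}]
\label{lem:rs}
If $B+a_i=\beta+a_{i'}$ and $B+2a_i=\beta+2a_{i''}$, then $B=\beta$ and $i=i'=i''$.
\end{lemma}

\begin{proof}
Subtracting the equations gives $a_i+a_{i'}=2a_{i''}$. So $i=i'=i''$, and then $B=\beta$. \qed
\end{proof}

A \emph{table} is a function $F:[m]\times[m]\times[m]\times[m^2]\to\{0,1\}$. We refer to its first three arguments as the block, the row and the column. The \emph{reader} of $F$ is the following network, in which $B,i,j$ range over $[m]$, $H$ over $[m^2]$, $c$ over $\{0,1\}$, and $x$ over $[L]$.

\paragraph{Nodes.} Besides the start $r$, there are
\begin{itemize}
\item the nodes $\nin(B,i)$ and $\nout(H,c)$;
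\item the \emph{checkpoints} $w(j,0),\dots,w(j,L)$, where $w(j,L)$ and $w(j+1,0)$ are the same node for $j<m$, and the terminal is $z=w(m,L)$;
\item the nodes $p(j,x)$, $q(j,x)$, $p'(j,x)$ and $o(j,x)$.
\end{itemize}

\paragraph{Links.} For all values of the indices there are the links
\begin{align*}
&r\to\nin(B,i), && \nout(H,c)\to w(1,0),\\
&w(j,x-1)\to o(j,x), && o(j,x)\to w(j,x),\\
&w(j,x-1)\to p(j,x), && p'(j,x)\to w(j,x),\\
&q(j,B+2a_i)\to p'(j,B+a_i).
\end{align*}

\paragraph{Demands and remaining connectors.} There is a demand $d(B,j)$ for each block and column. For each triple $(B,i,j)$ there is a connector $v(B,i,j)$, which serves $d(B,j)$ and has
\begin{itemize}
\item the two tails $\nin(B,i)$ and $p(j,B+a_i)$;
\item the head $q(j,B+2a_i)$, and the head $\nout(H,F(B,i,j,H))$ for every $H\in[m^2]$.
\end{itemize}

The reader has order $O(mL)$. The table is stored in the heads of the $m^3$ connectors $v(B,i,j)$.

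A \emph{query} consists of an address $(\beta,\iota,\gamma,\eta)\in[m]^3\times[m^2]$ and a bit $b$. Put $X_\gamma=X'_\gamma=\emptyset$, and for $j\ne\gamma$ put
\[
X_j=\{\beta+a_i: i\ne\iota\},\qquad X'_j=\{\beta+2a_i: i\ne\iota\}.
\]
The query opens exactly the following nodes:
\begin{itemize}
\item $r$, all checkpoints, $\nin(\beta,\iota)$ and $\nout(\eta,b)$;
\item $p(j,x)$ and $p'(j,x)$ for $x\in X_j$, and $o(j,x)$ for $x\notin X_j$;
\item $q(j,x)$ for $x\in X'_j$.
\end{itemize}

The nodes $\nin(\beta,\iota)$ and $\nout(\eta,b)$ fix all of the address except the column. The column is fixed by the connectors that the route must spend afterwards.

\begin{lemma}
\label{lem:forced}
Every route through open nodes begins by going from $r$ to $\nin(\beta,\iota)$, then by some connector $v(\beta,\iota,j_0)$ to $\nout(\eta,b)$, and then to $w(1,0)$. Each such beginning extends to exactly one route through open nodes. Apart from links, the extension uses exactly the connectors $v(\beta,i,j)$ with $i\ne\iota$ and $j\ne\gamma$.
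\end{lemma}

\begin{proof}
The only open node that can follow $r$ is $\nin(\beta,\iota)$. The route leaves it by some $v(\beta,\iota,j_0)$. The head $q(j_0,\beta+2a_\iota)$ of this connector is not open, because the $a_i$ are distinct. So the next node is $\nout(\eta,b)$, and the one after it is $w(1,0)$. From then on no $\nout$-node can be entered, as the only open one has been visited.

Suppose that the route has arrived at $w(j,x-1)$. If $x\notin X_j$, it can continue only through $o(j,x)$ to $w(j,x)$.

Otherwise $j\neq\gamma$ and $x=\beta+a_{i'}$ for some $i'\ne\iota$, and the route must go to $p(j,x)$. It leaves by a connector $v(B,i,j)$ with $B+a_i=\beta+a_{i'}$, and must enter $q(j,B+2a_i)$. By Lemma \ref{lem:rs}, this node is open exactly when $(B,i)=(\beta,i')$. So the route uses $v(\beta,i',j)$ and arrives at $q(j,\beta+2a_{i'})$.

The links out of this node lead to the nodes $p'(j,B+a_i)$ with $B+2a_i=\beta+2a_{i'}$. By Lemma \ref{lem:rs} again, the only open one is $p'(j,x)$. From there the route goes to $w(j,x)$.

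Thus the route passes all checkpoints in order, with no choice at any step. These forced steps are all available and repeat no node or connector. \qed
\end{proof}

\begin{lemma}
\label{lem:read}
The reader has a feasible route through open nodes if and only if $F(\beta,\iota,\gamma,\eta)=b$.
\end{lemma}

\begin{proof}
Take a feasible route through open nodes, and let $j_0$ be as in Lemma \ref{lem:forced}. If $j_0\ne\gamma$, the route uses $v(\beta,i,j_0)$ for every $i\in[m]$. No connector is then left for $d(\beta,j_0)$, a contradiction. So $j_0=\gamma$, and $\nout(\eta,b)$ is a head of $v(\beta,\iota,\gamma)$. This means that $F(\beta,\iota,\gamma,\eta)=b$.

Conversely, if this equality holds, take the route of Lemma \ref{lem:forced} with $j_0=\gamma$. Assign to $d(\beta,j)$, for $j\ne\gamma$, the connector $v(\beta,\iota,j)$. Assign to $d(\beta,\gamma)$ a connector $v(\beta,i,\gamma)$ with $i\ne\iota$, which exists because $m\ge2$. Assign to $d(B,j)$, for $B\ne\beta$, the connector $v(B,1,j)$. These connectors are distinct and are not on the route. \qed
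\end{proof}

\subsection{An example}

Let $m=2$, $a_1=1$ and $a_2=2$, and consider a query with $\beta=\iota=\gamma=1$. Then $X_1=X'_1=\emptyset$, $X_2=\{3\}$ and $X'_2=\{5\}$. A route passes the first column through the nodes $o(1,x)$, but in the second column it must enter $p(2,3)$.

Two connectors leave this node. The connector $v(2,1,2)$ leads to $q(2,4)$, which is not open. So the route spends $v(1,2,2)$, which leads to $q(2,5)$. The demand $d(1,2)$ now needs $v(1,1,2)$. Therefore a feasible route must have left $\nin(1,1)$ by $v(1,1,1)$, the connector that holds the addressed bit.

\section{Hardness of kernelizing MIOB}
\label{sec:hard}

Fix an NP-complete language $\Lambda\subseteq\{0,1\}^*$. Encode each string of length at most $s$ by exactly $2s$ bits, writing $00$ for $0$, $01$ for $1$, and padding with $11$. From a polynomial-time verifier for $\Lambda$ we can construct, in time polynomial in $s$, a circuit $V_s$ that takes $2s$ bits and a certificate. It accepts the code of a string with some certificate if and only if the string is in $\Lambda$.

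Let $m\ge2$ be a power of two. Algorithm \ref{alg} combines $m^5$ strings into one instance of MIOB.

\begin{algorithm}
\caption{Compose.}
\label{alg}
\begin{algorithmic}[1]
\REQUIRE A string of length at most $s$ for each address in $[m]^3\times[m^2]$.
\ENSURE An instance $(D,k)$ of MIOB.
\STATE For $\ell\in[2s]$, let $F_\ell$ be the table that holds, at each address, the $\ell$th bit of the code of the string with that address.
\STATE Join disjoint readers of $F_1,\dots,F_{2s}$ in series, identifying the terminal of each with the start of the next.
\STATE Build a circuit whose input is an address in binary, bits $b_1,\dots,b_{2s}$, and a certificate. Its output is that of $V_s$ on the bits and the certificate. In the $\ell$th reader, it opens the nodes of the query formed by the address and $b_\ell$.
\STATE Apply Lemma \ref{lem:control} to obtain a network, and let $N$ be its order.
\STATE Return the digraph $D$ of Theorem \ref{thm:network} and $k=2N-1$.
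\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:or}
The output of Compose is a yes-instance if and only if one of the input strings is in $\Lambda$.
\end{lemma}

\begin{proof}
Consecutive readers share one node, and the readers share nothing else. So a feasible route through the series is a concatenation of feasible routes through the readers. By Lemma \ref{lem:read}, such a route through open nodes exists exactly when $b_1\dots b_{2s}$ is the code of the string at the given address. The circuit accepts this code with some certificate exactly when the string is in $\Lambda$. Hence the controlled network is solvable if and only if some input string is in $\Lambda$. Lemma \ref{lem:control} and Theorem \ref{thm:network} complete the proof. \qed
\end{proof}

\begin{lemma}
\label{lem:size}
Compose runs in time polynomial in $m$ and $s$. For a constant $c$ depending only on $\Lambda$, and for every $\delta>0$, it returns $k=O(m^{2+\delta}s^c)$.
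\end{lemma}

\begin{proof}
The readers have total order $O(smL)$. We count the gates of the circuit. Wires for all the conditions $\beta=B$, $\iota=i$, $\gamma=j$ and $\eta=H$ take $O(m^2\log m)$ gates. With these, each $\nin$-node and each $\nout$-node needs $O(1)$ further gates.

The condition $x\in\{\beta+a_i:i\ne\iota\}$ is
\[
\bigvee_{(B,i):\,B+a_i=x}(\beta=B\ \wedge\ \iota\ne i).
\]
Each pair $(B,i)$ occurs for exactly one $x$. So these conditions take $O(m^2+L)$ gates for all $x\in[L]$ together, and the same holds with $2a_i$ in place of $a_i$. Each node of type $p$, $p'$, $q$ or $o$ then needs $O(1)$ further gates to take $\gamma\ne j$ into account.

Including $V_s$, the circuit has size $O(smL+m^2\log m)+s^{O(1)}$. As $L=m^{1+o(1)}$, Lemma \ref{lem:control} gives the bound on $k$. Every step takes polynomial time. \qed
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\epsilon>0$. Unless $\hyp$, MIOB has no compression to $O(k^{5/2-\epsilon})$ bits, and no kernel with $O(k^{5/4-\epsilon})$ vertices. In particular, it has no kernel with $O(k)$ vertices. This holds even if the input is bipartite and has a vertex without in-neighbours.
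\end{theorem}

\begin{proof}
We may assume $\epsilon<1$. Suppose that there is a compression to $O(k^{5/2-\epsilon})$ bits. Put $\delta=2\epsilon/5$, and choose a positive integer $\alpha\ge c/\delta$, where $c$ is the constant of Lemma \ref{lem:size}. Let $m$ be the least power of two that is at least $\max\{2,s^\alpha\}$. Then $t(s)=m^5$ is polynomially bounded.

Given a nonempty list of at most $t(s)$ strings of length at most $s$, repeat one of them until there are exactly $t(s)$. Run Compose, and then the compression. Since $s^c\le m^\delta$, Lemma \ref{lem:size} gives $k=O(m^{2+2\delta})$. Moreover,
\[
(2+2\delta)\left(\tfrac52-\epsilon\right)=5-2\delta\epsilon<5 .
\]
So the output has $O(t(s))$ bits. By Lemma \ref{lem:or}, it is a yes-instance exactly when some string of the list is in $\Lambda$. Lemma \ref{lem:dvm} now gives $\Lambda\in\mathrm{coNP}/\mathrm{poly}$, and hence $\hyp$.

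An instance of MIOB on $n$ vertices can be written with $O(n^2)$ bits, since a parameter larger than $n$ can be replaced by $n$. A kernel with $O(k^{5/4-\epsilon})$ vertices would therefore be a compression to $O(k^{5/2-2\epsilon})$ bits, which has just been excluded.

Finally, the digraphs returned by Compose are bipartite, and the start of the network has no in-neighbour in them. \qed
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have shown that the linear vertex kernels for MIST cannot be extended to digraphs unless $\hyp$. Under this assumption, the best exponent of a kernel for MIOB lies between $\frac52$ and $\frac{11}{4}$ when size is measured in bits, and between $\frac54$ and $2$ when it is measured in vertices. We have not closed either gap.

Our tables are stored in the arcs that enter a vertex cover of size $O(k)$. Lemma \ref{lem:rule1} shows that $O(k^{5/2})$ such arcs always suffice. A stronger lower bound on the bit size would therefore have to store information in the arcs that leave the cover. It also remains open whether MIOB has a kernel with $O(k^{2-\epsilon})$ vertices for some $\epsilon>0$.

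\begin{thebibliography}{99}

\bibitem{Beh} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. Proc. Natl. Acad. Sci. USA \textbf{32} (1946) 331--332

\bibitem{BKK} A. Bj\"orklund, P. Kaski, I. Koutis. Directed Hamiltonicity and out-branchings via generalized Laplacians. ICALP 2017

\bibitem{BKPS} M. Bonamy, \L. Kowalik, M. Pilipczuk, A. Soca\l a. Linear kernels for outbranching problems in sparse digraphs. Algorithmica \textbf{79} (2017) 159--188

\bibitem{CHW} Z.-Z. Chen, Y. Harada, L. Wang. An approximation algorithm for maximum internal spanning tree. arXiv:1608.00196 (2016)

\bibitem{CFG} N. Cohen, F. V. Fomin, G. Gutin, E. J. Kim, S. Saurabh, A. Yeo. Algorithm for finding $k$-vertex out-trees and its application to $k$-internal out-branching problem. J. Comput. Syst. Sci. \textbf{76} (2010) 650--662

\bibitem{book} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. Parameterized Algorithms. Springer (2015)

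\bibitem{DM} H. Dell, D. Marx. Kernelization of packing problems. SODA 2012, 68--81

\bibitem{DvM} H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. J. ACM \textbf{61(4)} (2014) Article 23

\bibitem{FGST} F. V. Fomin, S. Gaspers, S. Saurabh, S. Thomass\'e. A linear vertex kernel for maximum internal spanning tree. J. Comput. Syst. Sci. \textbf{79} (2013) 1--6

\bibitem{FS} L. Fortnow, R. Santhanam. Infeasibility of instance compression and succinct PCPs for NP. J. Comput. Syst. Sci. \textbf{77} (2011) 91--106

\bibitem{GMO} H. N. Gabow, S. N. Maheshwari, L. J. Osterweil. On two problems in the generation of program test paths. IEEE Trans. Software Eng. \textbf{2} (1976) 227--231

\bibitem{GRK} G. Gutin, I. Razgon, E. J. Kim. Minimum leaf out-branching and related problems. Theor. Comput. Sci. \textbf{410} (2009) 4571--4579

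\bibitem{HW} D. Hermelin, X. Wu. Weak compositions and their applications to polynomial lower bounds for kernelization. SODA 2012, 104--113

\bibitem{JP} B. M. P. Jansen, A. Pieterse. Sparsification upper and lower bounds for graph problems and not-all-equal SAT. Algorithmica \textbf{79} (2017) 3--28

\bibitem{LWCC} W. Li, J. Wang, J. Chen, Y. Cao. A $2k$-vertex kernel for maximum internal spanning tree. arXiv:1412.8296 (2014)

\bibitem{LZ} X. Li, D. Zhu. A $\frac43$-approximation algorithm for finding a spanning tree to maximize its internal vertices. arXiv:1409.3700 (2014)

\bibitem{PS} E. Prieto, C. Sloper. Reducing to independent set structure: the case of $k$-internal spanning tree. Nord. J. Comput. \textbf{12} (2005) 308--318

\bibitem{RS} I. Z. Ruzsa, E. Szemer\'edi. Triple systems with no six points carrying three triangles. Colloq. Math. Soc. J\'anos Bolyai \textbf{18} (1978) 939--945

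\bibitem{Tho} S. Thomass\'e. A $4k^2$ kernel for feedback vertex set. ACM Trans. Algorithms \textbf{6(2)} (2010) Article 32

\bibitem{Tse} G. S. Tseitin. On the complexity of derivation in propositional calculus. Studies in Constructive Mathematics and Mathematical Logic, Part II (1968) 115--125

\bibitem{ZZ} Z. Zhang, A. Zhang. Improved approximation algorithms for two spanning tree problems. arXiv:2612.16418 (2026)

\end{thebibliography}
\end{document}
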